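# Tight running-time bounds for approximating Euclidean k-means and k-median

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karthik and Minzer proved that, under Almost ETH, a $(1+\varepsilon)$-approximation for Euclidean $k$-means or $k$-median needs time $2^{(k/\varepsilon)^{1-o(1)}}$. We give new reductions that recover this bound. Under Gap-ETH they raise the exponent to
$$\Omega\Big(\frac k\varepsilon\log\min\{k,1/\varepsilon\}+k\log k\Big)$$
for all $k\ge2$ and all $\varepsilon$ below a small constant. We also give an algorithm for both problems with running time $k^{O(k/\varepsilon)}\mathrm{poly}(n,d)$. The optimal dependence on the parameters is therefore $k^{\Theta(k/\varepsilon)}$, both when $\varepsilon\le k^{-\Omega(1)}$ and when $\varepsilon$ is a small constant.

## 1. Introduction

Given $n$ points in $\mathbb R^d$, we seek $k$ centers in $\mathbb R^d$ that minimize the sum of the $z$-th powers of the distances from each point to its nearest center. The case $z=2$ is $k$-means and $z=1$ is $k$-median. Logarithms are to base 2, and $1/\varepsilon$ is an integer. In this section we omit factors $\mathrm{poly}(n,d)$ from running times.

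### Previous results

**Algorithms.** After the $2^{(k/\varepsilon)^{O(1)}}$ schemes of [KSS], Feldman, Monemizadeh and Sohler [FMS] obtained $2^{\tilde O(k/\varepsilon)}$ for $k$-means. Concretely, enumerating means of $O(1/\varepsilon)$ points of a coreset takes time $(k/\varepsilon)^{O(k/\varepsilon)}$. For $k$-median, the bound recorded in [KM] is $2^{\tilde O(k/\varepsilon^2)}$, although approximate medians are known to lie in the span of $\tilde O(1/\varepsilon)$ input points [SV].

**Lower bounds.** Under Gap-ETH, standard reductions give $2^{\Omega(k/\varepsilon)}$ at the two extremes where $k$ or $\varepsilon$ is constant. Cohen-Addad, Karthik, Saulpic and Schwiegelshohn [CKSS, §2.1] set the goal of excluding time $2^{o(k/\varepsilon)}$ along the whole trade-off between $k$ and $\varepsilon$. They excluded time $2^{(k/\varepsilon)^{1-\beta}}$ under a new hypothesis.

Karthik and Minzer [KM] refuted that hypothesis in the relevant range. They proved the same bound under Almost ETH, for both objectives, when $1/\varepsilon=o(k/\mathrm{polylog}\,k)$. They also announce supplementary material removing this restriction. Their reduction loses polylogarithmic factors in the exponent, so it does not exclude time $2^{o(k/\varepsilon)}$ even under Gap-ETH.

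### New results

Gap-3SAT$_{\gamma_0}$ asks to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least a $\gamma_0$ fraction of the clauses. Gap-ETH [D16, MR] implies that, for some $\gamma_0>0$, this cannot be done in time $2^{o(M)}$ on formulas with $M$ clauses. Put
$$\Phi=\Phi(k,\varepsilon)=\frac k\varepsilon\log\min\{k,1/\varepsilon\}+k\log k .$$

**Theorem 1.** For every $\gamma_0>0$ there are $c,\varepsilon_0>0$ such that the following holds for either objective, all $k\ge2$ and all $\varepsilon\le\varepsilon_0$. Given an oracle for $(1+\varepsilon)$-approximation with $k$ centers, Gap-3SAT$_{\gamma_0}$ with at most $c\Phi$ clauses can be decided deterministically in time $2^{O(\Phi^{1/3})}$. Each query has $O(\Phi)$ points and $\mathrm{poly}(\Phi)$ bits.

Call a family of pairs $(k,\varepsilon)$ with $k\ge2$ and $\varepsilon\le\varepsilon_0$ *admissible* if, for every large $M$, a pair in it with $M\le\Phi=O(M)$ can be computed in time $\mathrm{poly}(M)$.

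**Corollary 2.** For a suitable constant $\varepsilon_0$, on any admissible family, neither problem has a $(1+\varepsilon)$-approximation running in time

1. $2^{o(\Phi)}$, under Gap-ETH;
2. $2^{(k/\varepsilon)/\log^C(k/\varepsilon)}$, under ETH, where $C$ is an absolute constant;
3. $2^{(k/\varepsilon)^{1-\beta}}$ for any constant $\beta>0$, under Almost ETH.

*Proof.* Item 1 is immediate from Theorem 1. For the others, first apply Dinur's PCP [D07], which turns $M$ clauses into a gap instance with $M\,\mathrm{polylog}\,M$ clauses, and note that $k/\varepsilon\le\Phi$. This solves 3-SAT in time $2^{o(M)}$ or $2^{M^{1-\Omega(1)}}$, contradicting ETH or Almost ETH respectively. ∎

The randomized versions of the hypotheses give the same bounds for randomized algorithms.

**Theorem 3.** For $k\ge2$, both problems have a randomized $(1+\varepsilon)$-approximation using $k^{O(k/\varepsilon)}\mathrm{poly}(n,d)$ arithmetic operations.

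Under randomized Gap-ETH, these results have the following consequences for both objectives.

- Time $2^{o(k/\varepsilon)}$ is impossible along the whole trade-off. If $k\to\infty$, even $2^{O(k/\varepsilon)}$ is impossible.
- For $\varepsilon\le k^{-\Omega(1)}$ the optimal time is $k^{\Theta(k/\varepsilon)}$. For fixed $k$ this is $2^{\Theta(1/\varepsilon)}$.
- For fixed $\varepsilon\le\varepsilon_0$ the optimal time is $k^{\Theta(k)}$, so no approximation scheme is single-exponential in $k$.

Gap-ETH is a stronger assumption than Almost ETH, but Theorem 1 itself is unconditional. When $1/\varepsilon$ is unbounded yet $k^{o(1)}$, our upper and lower exponents still differ, by a factor $O(\log k)$.

### Methods and credit

The two terms of $\Phi$ come from two reductions. The first develops the color coordinates of [CKSS, KM]: it colors joint choices of logarithmically many sets and pins the centers with heavy points. The second uses algebraic-geometry codes to let one center make $\Theta(\log k)$ choices at constant precision.

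The pigeonhole construction of a dense coset follows Dumer, Micciancio and Sudan [DMS]. Similar codes were used for closest-pair problems in [KMa]. Private coordinates for $k$-median are used as in [KM, §6], who credit Shenmaier. The algorithm combines the sample-and-partition idea of [IKI] with importance sampling and Weiszfeld's quadratic upper bound on distances.

## 2. Preliminaries

### 2.1 The source problem

An instance of *Gap Exact Cover* has a universe $X$ of size $u=sN$ and at most $7N$ sets of size $s$. Each element lies in at most 7 sets.

- **YES:** some $N$ sets partition $X$.
- **NO:** every family of pairwise disjoint sets has at most $(1-\gamma)N$ members.

**Lemma 4.** Gap-3SAT$_{\gamma_0}$ with $M$ clauses reduces in polynomial time to Gap Exact Cover with $N=O(M)$ and constants $s\ge2$, $\gamma\in(0,1)$.

*Proof.* By the linear-size expander reduction of [PY], we may assume that each variable occurs $O(1)$ times. This keeps perfect completeness and a constant gap.

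Consider the variable–clause incidence graph. Let it have $N$ nodes, and let $s$ exceed its maximum degree. Create elements $e^0,e^1$ for each edge $e$, and $s-\deg v$ private elements for each node $v$. There are two kinds of sets.

- For a variable and a value $b$, take the variable's private elements and $e^b$ for every incident edge $e$.
- For a clause and a satisfying local assignment $(b_e)$, take the clause's private elements and all the elements $e^{1-b_e}$.

A satisfying assignment gives an exact cover. Conversely, a disjoint family has at most one set per node. The values it gives to variables satisfy every clause whose node and neighbors are all represented. Each missing node affects $O(1)$ clauses, which gives the gap. ∎

By taking disjoint copies, we may move $N$ into $[N^*/2,N^*]$ for any $N^*\ge N$. Considering a maximal disjoint subfamily shows that, in a NO instance,
$$\text{any $t$ sets cover at most }(s-1)t+(1-\gamma)N\text{ elements.}\tag{1}$$

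A *block* $v$ is a family of $h$ pairwise disjoint sets, and $X_v$ denotes their union.

**Lemma 5.** Given $h$ and $J$, one can construct $J$ *rounds* of blocks in polynomial time with the following properties. Each round uses every set at most once and omits $O(Jh^2)$ sets. Any two blocks $v\ne v'$, from any rounds, satisfy $|X_v\cap X_{v'}|\le s$.

*Proof.* Build the blocks one at a time. Add to the current block $v$ any set $S$, unused in this round, such that $S\cap X_v=\emptyset$ and no earlier $X_{v'}$ meets both $S$ and $X_v$. An element lies in at most $7J$ blocks, so these conditions exclude $O(Jh^2)$ sets. When no set can be added, discard the unfinished block and end the round. By construction, an earlier block meets at most one set of a later block. ∎

### 2.2 Treating both objectives together

Let $P$ be a multiset of $n$ rational vectors of squared norm at most $B$, where $B\ge1$. Fix a rational $\theta\in[0,B]$. For a nonempty cluster $C$ and positive weights $w$, define
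$$\operatorname{gain}_w(C)=\frac{\sum_{p,p'\in C}w_pw_{p'}(\langle p,p'\rangle-\theta)}{\sum_{p\in C}w_p}.$$
Let $G$ be the maximum total gain, with unit weights, of a partition into at most $k$ clusters. Let $G_\nu$ be the maximum over weights in $[1-\nu,1+\nu]$ and over such partitions that keep equal vectors together.

**Lemma 6.** Let $0<\nu\le1/2$ and $\varepsilon\le\nu\Delta/(200Bn)$. For either objective, one oracle call distinguishes $G\ge a$ from $G_\nu\le a-\Delta$. The query has $O(n(1+Bk/(\nu\Delta)))$ points.

*Proof.* Put $e_p(c)=\|p-c\|^2-\|p\|^2+\theta$. The weighted mean minimizes $\sum_C w_pe_p(c)$, and
$$\min_c\sum_{p\in C}w_pe_p(c)=-\operatorname{gain}_w(C).\tag{2}$$
Thus the $k$-means optimum is $\sum_p(\|p\|^2-\theta)-G$, and it is at most $Bn$. Some optimal partition keeps equal vectors together, so $G\le G_\nu$. Since $\varepsilon Bn<\Delta$, this settles $k$-means.

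For $k$-median let $R=\lceil\sqrt{4B/\nu}\rceil$ and $K=\lceil8R^2k/\Delta\rceil$. Take $K$ copies of each $p$. Give each copy its own new coordinate, with value $T_p=\sqrt{R^2-\|p\|^2+\theta}\le2R$. Its distance to a center $(c,0)$ is
$$\sqrt{R^2+e_p(c)}\le R+e_p(c)/(2R).$$
Hence $\mathrm{OPT}/K\le Rn-G/(2R)$. A center at the origin also gives $\mathrm{OPT}/K\le2Rn$.

Conversely, take optimal centers in the convex hulls of their clusters. If a center $(c,b)$ has convex coefficients $\alpha_i$, then copy $i$ is closer to $(c,b)$ than to $(c,0)$ by at most $2R\alpha_i$. So replacing every $(c,b)$ by $(c,0)$ costs at most $2Rk$ in total.

Now assign each $p$ to its nearest $c$. Since $\|c\|^2\le B$, we have $|e_p(c)|\le4B\le\nu R^2$. Therefore
$$\sqrt{R^2+e_p(c)}=R+\frac{w_pe_p(c)}{2R},\qquad w_p=\frac2{1+\sqrt{1+e_p(c)/R^2}}\in[1-\nu,1+\nu].$$
By (2), $\mathrm{OPT}/K\ge Rn-G_\nu/(2R)-\Delta/(4R)$.

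In the two cases, $\mathrm{OPT}/K$ thus lies on opposite sides of a known interval of length $\Delta/(4R)$. As $R^2\le16B/\nu$, the approximation error $2\varepsilon Rn$ is at most $0.64$ times this length. The slack allows us to round each $T_p$ to polynomially many bits. ∎

A query with $k'<k$ centers can be turned into one with $k$ centers and the same optimum. Add $k-k'$ points far from each other and from all other points.

## 3. The term $(k/\varepsilon)\log\min\{k,1/\varepsilon\}$

### 3.1 Clustering with lists

Consider at most $n$ *items*. Item $x$ has an integer vector $\phi_x$ with $\|\phi_x\|^2\le b$ and a nonempty list of colors $L_x\subseteq[k]$. Write
$$\sigma(x,y)=\langle\phi_x,\phi_y\rangle,\qquad \sigma(C)=\sum_{x,y\in C}\sigma(x,y)\ge0.$$
An *assignment* consists of disjoint sets of items $C_1,\dots,C_k$ with $j\in L_x$ for all $x\in C_j$. Its *value* is $\sum_j\sigma(C_j)$. It is *total* if it uses every item.

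**Lemma 7.** Fix $b$ and $\xi\in(0,1]$. Let $\Gamma=4n/k$, and let $A$ be a positive integer such that every item $x$ satisfies
$$\sum_y|\sigma(x,y)|\le A,\qquad\sum_y(|L_x\cap L_y|-1)_+\le\Gamma,\qquad A|L_x|\le\Gamma.\tag{3}$$
There is $c(b,\xi)>0$ such that, if $\varepsilon\le c(b,\xi)Ak/n$, one oracle call on $O(n)$ points distinguishes the following cases for a given $U$.

- **YES:** some total assignment has value at least $U$ and $\sum_j|C_j|^2\le\Gamma n$.
- **NO:** every assignment has value at most $U-\xi An$.

*Proof.* Set $\nu=\xi/20$, $Q=\lceil\sqrt{\Gamma/(\nu A)}\rceil$, $\theta=Q^{-2}$ and $W=64AQ^2$. Then
$$\theta W=64A,\qquad\theta\Gamma\le\nu A,\qquad\Gamma/\nu\le W=O(\Gamma).$$
Map item $x$ to $(\phi_x,\mathbf 1_{L_x}/Q)$. For each color $j$, add $W$ copies of the *anchor* $(0,\mathbf e_j/Q)$, regarded as having $\phi=0$ and list $\{j\}$. There are $O(n)$ points, each of squared norm at most $b+1$. Any two satisfy
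$$\langle p_x,p_y\rangle-\theta=\sigma(x,y)+\theta(|L_x\cap L_y|-1)_+-\theta\,\mathbf 1[L_x\cap L_y=\emptyset].\tag{4}$$

In the YES case, cluster $C_j$ with anchor $j$. Since $0\le\sigma(C)\le A|C|$,
$$G\ge\sum_j\frac{\sigma(C_j)}{W+|C_j|}\ge\frac1W\Big(U-\frac AW\sum_j|C_j|^2\Big)\ge\frac{U-\nu An}W .$$

In the NO case, fix weights and a partition as in the definition of $G_\nu$. Consider a cluster with item set $C$ and all copies of $r$ anchors. By (3), the first two terms of (4) contribute at most $(1+\nu)^2A\le2A$ to its gain. In particular, the gain is at most $2A$ when $r=0$.

*Suppose $r\ge2$.* Let $r_x$ count the colors of these anchors that lie in $L_x$. By (3), two colors occur together in at most $\Gamma$ lists, so $\sum_x(r_x-1)_+\le\Gamma\binom r2$. As $\Gamma\le W/2$, the number of ordered pairs in the cluster with disjoint lists is at least
$$W^2r(r-1)+2W\sum_{x\in C}(r-r_x)\ge\tfrac12(r-1)W(rW+|C|).$$
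Since $(1-\nu)^2/(1+\nu)\ge1/2$, the gain is at most $2A-16A(r-1)\le-2A(r-1)$.

There are $k$ anchors and at most $k$ clusters. So the number of clusters with $r=0$ is at most the sum of $r-1$ over clusters with $r\ge2$. The clusters with $r\ne1$ therefore have total gain at most 0.

*Suppose $r=1$*, with anchor $j$. Let $C'=\{x\in C:j\in L_x\}$. The three terms of (4) contribute to the numerator of the gain at most
$$\sigma(C')+2A|C\setminus C'|+3\nu A|C|,\qquad2\nu A|C|,\qquad-2(1-\nu)^2\theta W|C\setminus C'|,$$
respectively. Their sum is at most $\sigma(C')+5\nu A|C|$. The denominator is at least $(1-\nu)W$, so the gain is at most $(\sigma(C')+8\nu A|C|)/W$.

The sets $C'$ form an assignment. Hence $G_\nu\le(U-12\nu An)/W$. Apply Lemma 6 with $\Delta=\nu An/W=\Theta(Ak)$. ∎

### 3.2 Encoding exact cover

**Proposition 8.** There is $c_1>0$ such that, for all $k\ge2$ and all $\varepsilon$ below a small constant, Gap Exact Cover with $N\le c_1(k/\varepsilon)\log\min\{k,1/\varepsilon\}$ can be decided in time $\mathrm{poly}(k/\varepsilon)$ with the oracle.

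*Proof.* **Bounded $k$.** It suffices to treat $k=2$ and $N\le c/\varepsilon$ for a small constant $c$.

Make each set an item with list $\{1,2\}$. For an element lying in $f$ sets, add six items with list $\{1\}$ and $8-f$ items with list $\{2\}$. Put a clique on these items and the $f$ sets, which is 14 vertices in all. Let $\phi_x$ be the signed incidence vector of $x$ in the resulting multigraph. Then $\sigma(C)$ is the number of edges leaving $C$. For $N\ge4$, condition (3) holds with $n=14u$, $b=13s$ and $A=26s$.

A clique contributes 98 to the value if $C_1$ and $C_2$ each contain seven of its vertices. In that case exactly one set in $C_1$ contains the element. Otherwise the clique contributes at most 97, and we call the element bad.

An exact cover gives a total assignment of value $98u$. If $t$ elements are bad, the sets of $C_1$ containing no bad element are disjoint and cover at least $u-7st$ elements. So $t\ge\gamma u/(7s)$ in the NO case, and Lemma 7 applies.

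**Large $k$.** Round $k$ down to a power of two. We may assume that $\mu=\min\{k,1/\varepsilon\}$ exceeds a large constant. Below, $o(\cdot)$ refers to $\mu\to\infty$. Put
$$\beta=\frac\gamma{20s},\quad h=\Big\lfloor\frac{\log\mu}{10}\Big\rfloor,\quad r=\lceil\beta h\rceil,\quad R=sr,\quad A=7sh,\quad t=7\cdot2^h .$$
We will use Lemma 7 with $n=u$, $b=7$ and $\xi=\beta^2/7$. Its condition on $\varepsilon$ reads $N\le N^*$, where $N^*=\Theta(hk/\varepsilon)$. Assume $N\in[N^*/2,N^*]$. Then $\Gamma=\Omega(h\mu)$, so $At=o(\Gamma)$.

Take one round of blocks from Lemma 5. Let $\phi_x$ be the indicator vector of the blocks $v$ with $x\in X_v$. Then $\sum_y\sigma(x,y)\le A$.

A *label* is a choice of $r$ sets from one block. It covers exactly $R$ elements, and each element is covered by at most $t$ labels. Color the labels uniformly and 4-wise independently with colors in $[k]$. Cubic polynomials over a field of characteristic two give such a distribution with polynomial support. We make one query for each coloring in the support, and accept if any query answers YES.

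Let $L_x$ be the set of colors of labels covering $x$. Delete the $O(h^2)$ elements lying in no block. Also delete every $x$ for which one of the following holds before any deletion:

- **(a)** for some $y$ with $\sigma(x,y)>0$, possibly $y=x$, two distinct labels covering $x$ and $y$ respectively have the same color;
- **(b)** $\sum_y(|L_x\cap L_y|-1)_+>\Gamma$.

The remaining elements are the items, and they satisfy (3).

Event (a) has probability at most $At^2/k=o(1)$. In (b), the elements $y$ with $\sigma(x,y)>0$ contribute at most $At$. The contribution of any other $y$ is at most the number of ways to match the colors of two distinct labels of $x$ with two distinct labels of $y$. These four labels are distinct, so this number has expectation at most $t^4/k^2$. The sum in (b) thus has expectation at most $At+ut^4/k^2=o(\Gamma)$. By Markov's inequality, with probability $1-o(1)$ only $o(u)$ elements are deleted.

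*YES case.* In each block, group the sets of the exact cover into disjoint labels, leaving fewer than $\beta h$ sets ungrouped. These labels cover at least $(1-7\beta-o(1))u$ elements. Associate each of these elements with its label. Associate every other element lying in a block with an arbitrary label covering it. All these choices are independent of the coloring.

Assign each item the color of its label. Pairwise independence gives
$$\mathbb E\sum_j|C_j|^2\le uR+u^2/k\le\Gamma u/2.$$
So some coloring has $\sum_j|C_j|^2\le\Gamma u$ and $o(u)$ deletions. Each label from the exact cover contributes at least $R^2$ to the value, less $2R$ per deleted element. The value is therefore at least $U:=(1-8\beta)Ru$.

*NO case.* Fix any coloring and any assignment. For $x\in C_j$, let $\lambda(x)$ be a label of color $j$ covering $x$. Let $n_\lambda$ count the items with $\lambda(x)=\lambda$.

Since (a) fails for $x$, every $y\in C_j$ with $\sigma(x,y)>0$ has $\lambda(y)=\lambda(x)$. At most six other blocks contain $x$, and each shares at most $s$ elements with the block of $\lambda(x)$. The value is therefore at most $\sum_\lambda n_\lambda^2+6su$.

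Call a set of $\lambda$ *full* if all its elements $x$ are assigned and have $\lambda(x)=\lambda$. Let $f_\lambda$ count the elements in the full sets of $\lambda$. All full sets are pairwise disjoint, so $\sum_\lambda f_\lambda\le(1-\gamma)u$.

At least $(n_\lambda-f_\lambda)/s$ sets of $\lambda$ are not full. Hence both $n_\lambda$ and $R-n_\lambda$ are at least $(n_\lambda-f_\lambda)/s$. One of them is at least $R/2$, so
$$n_\lambda(R-n_\lambda)\ge \frac{R(n_\lambda-f_\lambda)}{2s}.$$
Summing gives $\sum_\lambda n_\lambda^2\le(1-\gamma/(2s))Ru=(1-10\beta)Ru$. For large $\mu$ the value is at most $U-\beta Ru\le U-\xi Au$, as required. ∎

## 4. The term $k\log k$

### 4.1 A code with a sharp threshold for cluster size

We construct a code in which compact sets of almost $F=\Theta(\log N)$ words are plentiful, while no compact set has $F$ words.

For a scale $\eta$, let $\rho(x,y)$ be the relative Hamming distance of two words divided by $\eta$. The *spread* of a set of words is the average of $\rho$ over its pairs of distinct words. An *$\alpha$-sample* keeps each word independently with probability $\alpha$. All constants below are rational.

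**Lemma 9.** For every $\zeta\in(0,1/10]$ there are $\eta\in(0,1/2)$ and $\delta_*>0$ such that, for every $\alpha\in(0,1/2]$, there is $\tau>0$ with the following property. For large $N$, one can compute in time $2^{O(N^{1/3})}$:

- a set $V$ of words of length $O(\log N)$ over a constant alphabet, with $N^{\Omega(1)}\le|V|\le N^{1/4}$;
- an integer $F=\Theta(\log N)$ and a number $\delta\in[\delta_*,1]$.

They satisfy:

- **(G1)** Distinct words of $V$ have $\rho\ge1-\zeta\delta$.
- **(G2)** Every subset of $V$ with at least $F$ words has spread greater than $1+\delta$.
- **(G3)** Call a set *good* if it has at least $(1-\zeta)F$ words and spread at most $1+\zeta\delta$. The largest union of disjoint good subsets of an $\alpha$-sample of $V$ has expected size at least $\tau|V|$.

We use the Garcia–Stichtenoth tower [GS]. Let $\ell$ be a prime power, $q=\ell^2$, and $g=\ell^e$ with $e\ge1$. There is a function field over $\mathbb F_q$ of genus at most $g$ with a rational place $P_\infty$ and $n_0=(\ell-1)g$ other rational places. The spaces $\mathcal L(j)=\mathcal L(jP_\infty)$ are nested and have these standard properties:

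- $\dim\mathcal L(j)\ge j+1-g$ and $\dim\mathcal L(j+1)\le\dim\mathcal L(j)+1$;
- $\mathcal L(i)\mathcal L(j)\subseteq\mathcal L(i+j)$;
- a nonzero member of $\mathcal L(j)$ vanishes at no more than $j$ of the $n_0$ places.

Bases and their evaluations are computable in polynomial time [SAKSD]. For $j<n_0$ we identify functions in $\mathcal L(j)$ with their evaluation words of length $n_0$.

*Proof of Lemma 9.* Let $I$ be the least integer with $(1-\zeta)^I\le1/100$. Put $\delta_i=\zeta^i/10$ and $\delta_*=\delta_I$. Choose a power of two $\kappa\ge64$ with $3/\kappa\le\delta_*$, and set $\ell=\kappa^4$. Take $g$ as large as possible subject to $q^{n_0}\le N^{1/4}$, so $g=\Theta(\log N)$. Put
$$\omega=\kappa g,\qquad\eta=\frac\omega{n_0}=\frac\kappa{\ell-1},\qquad m=\Big\lfloor\frac g{I\log(1/\alpha)}\Big\rfloor .$$

**Step 1: many light words in one coset.** By dimension, each set of $\omega$ coordinates contains the support of a nonzero word of $\mathcal L(n_0-\omega+g)$. Such a word has weight at least $\omega-g$, so it serves at most $\binom{n_0}g\le q^g$ coordinate sets. Hence this space has at least $(\kappa^3/2)^\omega q^{-g}$ nonzero words of weight at most $\omega$.

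The subspace $\mathcal L(n_0-5\omega/4)$ has at most $q^{\omega/4+g}=\kappa^{2\omega}q^g$ cosets in it. So one coset contains a set $\mathcal D$ of these words with
$$D:=|\mathcal D|\ge(\kappa/2)^\omega q^{-2g}=\big((\kappa/2)^\kappa\kappa^{-16}\big)^g\ge2^g.$$

**Step 2: lines.** Fix $a_0\in\mathcal D$ and a set $T\subseteq\mathcal L(2g)$ of size $m$. Define
$$Y=\mathcal L(n_0-5\omega/4+2g),\qquad V_0=\bigcup_{t\in T}(Y+ta_0)\subseteq\mathcal L(n_0-\omega+3g).$$
Then $2^g\le|V_0|\le N^{1/4}$. Distinct words of $V_0$ have $\rho\ge1-3/\kappa\ge1-\delta_*$. Within one *part* $Y+ta_0$ they have $\rho\ge5/4-2/\kappa\ge1.2$. The $m$ parts are distinct, because $(t-t')a_0$ is nonzero of weight at most $\omega$ for $t\ne t'$, and so is not in $Y$.

A *line* is a set $\{y+ta:t\in T\}$ with $y\in Y$ and $a\in\mathcal D$. Since $t(a-a_0)\in Y$, a line has one word in each part, and the lines with a given $a$ partition $V_0$. Two words on a line determine $(t-t')a$, and hence $a$. Thus:

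- every word lies on $D$ lines;
- two lines share at most one word;
- two words on a line have $\rho\le1$.

Next we show that every set $Z\subseteq V_0$ of $20m$ words has spread greater than $1+\delta_0$. Under one-hot encoding, $f(Z)=|Z|^{-1}\sum_{x,y\in Z}\rho(x,y)$ is a fixed multiple of the 1-means cost of $Z$. So $f(Z)$ is at least the sum of $f$ over the nonempty intersections of $Z$ with the parts. That sum is at least $1.2(|Z|-m)$. The spread $f(Z)/(|Z|-1)$ is therefore at least $1.14$.

**Step 3: sharpening the threshold.** Put $F_0=20m$ and $F_{i+1}=\lceil(1-\zeta)F_i\rceil$. For large $m$ we have $m/6\le F_I\le m/4$. Call a set *$i$-tight* if it has exactly $F_i$ words and spread at most $1+\delta_i$. By Step 2, $V_0$ has no 0-tight subset.

Let $R_0=V_0$, and let $R_{i+1}$ be an $\alpha$-sample of $R_i$. Obtain $V_{i+1}$ from $V_i\cap R_{i+1}$ by *removing* a largest family of disjoint $(i+1)$-tight subsets. Then $V_i$ never has an $i$-tight subset. Put $\tau=\alpha^I/(10I)$.

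*Claim.* For some $i<I$ and some outcome of $V_i$, the next step removes at least $\tau|V_0|$ words in conditional expectation.

Suppose not, and write $E=\alpha^I|V_0|=\mathbb E|R_I|$. Then $\mathbb E|R_I\setminus V_I|\le E/10$. Mark each line contained in $R_I$ independently with probability $1/(D\alpha^{I(m-1)})$. This is at most 1 by the choice of $m$. There are $D|V_0|/m$ lines, so the expected number of marked lines is $E/m$.

Given $x\in R_I$, each of the $D$ lines through $x$ is marked with probability $1/D$, independently. Hence the expected number of words on marked lines is at least $(1-1/e)E$.

On the other hand, any $F_I$ words on a line form an $I$-tight set. So each line has fewer than $m/4$ words of $V_I$, and the same expectation is at most $E/4+E/10$. This contradiction proves the claim.

For this $i$ and this outcome, take $V=V_i$, $F=F_i$ and $\delta=\delta_i$. Property (G1) holds since $\zeta\delta\ge\delta_*$. Property (G2) follows by averaging over subsets of size $F$. The claim gives (G3), and also $|V|\ge\tau|V_0|$. Exhaustive search over $i$ and $V\subseteq V_0$ finds such a choice in time $2^{O(|V_0|\log|V_0|)}$. ∎

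### 4.2 The reduction

**Proposition 10.** There are $c_2,\varepsilon_2>0$ such that, for large $k$ and $\varepsilon\le\varepsilon_2$, Gap Exact Cover with $N\le c_2k\log k$ can be decided in time $2^{O((k\log k)^{1/3})}$ with the oracle.

*Proof.* Assume $c_2k\log k/2\le N\le c_2k\log k$. Apply Lemma 9 with $\zeta=\gamma/(100s^3)$, and then with $\alpha=\eta\zeta\delta_*/16$. Choose a constant $J$ with $(1-\tau/2)^J\le\alpha$. Take $J$ rounds of blocks of size $h=|V|$, and order the sets in each block. Each round omits $O(\sqrt N)$ sets.

We make one query for each tuple of bijections $\pi_1,\dots,\pi_J:[h]\to V$, and accept if any query answers YES. There are $(h!)^J=2^{O(N^{1/3})}$ tuples. The $i$-th set of each block in round $j$ receives the word $\pi_j(i)$.

Encode words as nonnegative rational unit vectors with inner products $1-\eta\rho$. To do this, repeat the one-hot encoding $n_0$ times and divide by $n_0$. Give every block its own coordinates. In each block $v$ with $x\in X_v$, the point $p_x$ carries the encoded word of the set containing $x$. Its other coordinates are zero.

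Thus $\|p_x\|^2\le B:=7J$. Take $\theta=1-\eta$, and use
$$k'=\Big\lfloor\frac N{(1-\zeta)F}\Big\rfloor+1$$
clusters. Since $F=\Theta(\log N)$, we have $k'\le k$ when $c_2$ is small enough.

*YES case.* Choose the bijections independently and uniformly. In each round and each block, put as many ungrouped sets of the exact cover as possible into disjoint groups whose words form good sets. Let $b_j$ count the sets of the cover still ungrouped after round $j$, so $b_0=N$.

Suppose a block has at least $2\alpha h$ ungrouped sets of the cover at the start of its round. Their words form a uniformly random subset of $V$ of that size. This subset can be coupled to contain an $\alpha$-sample with probability $1-o(1)$. By (G3), at least $\tau h/2$ of these sets are grouped in expectation.

At most $14\alpha N+o(N)\le15\alpha N$ ungrouped sets lie outside such blocks. Hence
$$\mathbb Eb_j-15\alpha N\le(1-\tau/2)(\mathbb Eb_{j-1}-15\alpha N).$$
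So some tuple has $b_J\le16\alpha N$.

Make one cluster from the elements of each group, and one from all remaining elements. This uses at most $k'$ clusters. In a group cluster $C$, the average inner product is at least $1-\eta(1+\zeta\delta)$, so the gain is at least $-\eta\zeta\delta|C|$. The last cluster has gain at least $-16\alpha u$. Therefore
$$G\ge-2\eta\zeta\delta u.\tag{5}$$

*NO case.* Fix any tuple and any partition into at most $k'$ clusters. Let $C$ be a cluster, and put $c=|C|$ and $n_v=|C\cap X_v|$. Let $v^*$ maximize $n_v$, and put $C'=C\cap X_{v^*}$. We first show that
$$\sum_vn_v^2\le c|C'|+O(c^{5/3}).\tag{6}$$
Since $\sum_vn_v\le Bc$, the blocks with $n_v\le c^{2/3}$ contribute at most $Bc^{5/3}$. There are at most $Bc^{1/3}$ other blocks. They pairwise share at most $s$ elements, so their $n_v$ sum to at most $c+sB^2c^{2/3}$. Each $n_v$ is at most $|C'|$, which proves (6).

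By (G1), a pair of elements in different sets of a block receives at most $\theta+\eta\zeta\delta$ from that block towards its inner product. Pairs in the same set of a block contribute at most $Bsc$ in total. Let
$$\Pi=\eta\sum(\rho-1+\zeta\delta),$$
where the sum is over ordered pairs of $C'$ lying in different sets of $v^*$, and $\rho$ is the distance between the words of those sets. Every summand is nonnegative. We obtain
$$\sum_{x,y\in C}\langle p_x,p_y\rangle\le(\theta+\eta\zeta\delta)\sum_vn_v^2+Bsc-\Pi.$$
With (6), this gives
$$\operatorname{gain}(C)\le\eta\zeta\delta c-\operatorname{loss}(C)+O(c^{2/3}),\qquad\operatorname{loss}(C):=\theta(c-|C'|)+\Pi/c.\tag{7}$$

Let $C'$ meet $r$ sets of $v^*$. If $r<F$, *select* these sets. They cover $C'$.

If $r\ge F$, then (G2) gives $\Pi\ge\eta\delta r(r-1)\ge\eta\delta|C'|^2/(2s^2)$. Considering separately $|C'|\ge c/2$ and $|C'|<c/2$, we get $\operatorname{loss}(C)\ge\eta\delta c/(8s^2)$.

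In both cases, the loss is at least $\eta\delta/(8s^2)$ times the number of elements of $C$ not covered by selected sets. At most $k'F\le(1+2\zeta)N$ sets are selected in total. By (1), they leave at least $\gamma N/2$ elements uncovered. The error terms in (7) sum to $O(k'^{1/3}u^{2/3})=o(u)$. Thus, for large $N$,
$$G\le\eta\delta u\Big(\zeta-\frac\gamma{16s^3}\Big)+o(u)\le-5\eta\zeta\delta u.$$

Since $|\langle p_x,p_y\rangle-\theta|\le B$, weights in $[1-\nu,1+\nu]$ change the total gain by $O(\nu Bu)$. So $G_\nu\le-4\eta\zeta\delta u$ for a small constant $\nu$. Together with (5), Lemma 6 applies with $\Delta=\Theta(u)$. It allows a constant $\varepsilon_2$ and uses $O(u)$ points. ∎

**Proof of Theorem 1.** Apply Lemma 4. If the first term of $\Phi$ is at least the second, use Proposition 8. Otherwise $\log k>1/\varepsilon\ge1/\varepsilon_0$, so $k$ is large and Proposition 10 applies. ∎

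## 5. The algorithm

We prove Theorem 3 with ratio $1+O(\varepsilon)$, which suffices after rescaling $\varepsilon$.

In polynomial time, with probability at least $0.9$, one can compute a coreset of $\mathrm{poly}(k/\varepsilon)$ points [HV, CSS]. This is a set $P$ with weights $w_x>0$ that preserves the cost of every set of $k$ centers within a factor $1\pm\varepsilon$. We work on $P$. We may assume $|P|>k$, so every solution has positive cost.

**Algorithm.** Put $\varepsilon'=\varepsilon/(8k)$ and $M=\lceil2560k/\varepsilon\rceil$.

1. For all $j\in[k]$, enumerate a point $a_j\in P$ and a radius
$$r_j\in\{2^{-i}\|x-a_j\|:x\in P,\ 0\le i\le\lceil\log(1/\varepsilon')\rceil\}.$$
2. Put $\tilde d_x=\min_j(\|x-a_j\|+r_j)$ and $S=\sum_xw_x\tilde d_x^{\,z}$. Draw $M$ independent samples, choosing $x$ with probability $w_x\tilde d_x^{\,z}/S$.
3. Enumerate all labelings of the samples by $\{0,1,\dots,k\}$. Let $v_j$ be the sum of $(x-a_j)/\tilde d_x^{\,2}$ over the samples labeled $j$.
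4. For all $j$, enumerate the centers $a_j+i\varepsilon r_jv_j/\|v_j\|$ with integer $|i|\le1/\varepsilon$. Use $a_j$ if $v_j=0$.

Return the cheapest solution found. The number of solutions examined is
$$(k/\varepsilon)^{O(k)}(k+1)^M=k^{O(k/\varepsilon)}.$$

**A reference solution.** Call a center *free* if it is not in $P$. Let $c_1,\dots,c_k$ minimize
$$(1+\varepsilon/k)^{\text{number of free centers}}\cdot\text{cost}.$$
The minimum exists: for each choice of centers fixed in $P$, the others can be optimized over the convex hull of $P$. The cost $Z$ of this solution is at most $e^\varepsilon\mathrm{OPT}$.

Let $C_j$ be its clusters, and let $d_x$ be the distance from $x$ to its nearest center. By minimality, each free center has a nonempty cluster and is an optimal center for it. Let $a_j$ be a point of $P$ nearest to $c_j$, and put $\delta_j=\|a_j-c_j\|$.

If $c_j$ is free, some $x\in P$ satisfies $\delta_j<\|x-a_j\|\le\delta_j/\varepsilon'$. Otherwise every $x\in P$ has $\|x-a_j\|\le\|x-c_j\|/(1-\varepsilon')$. Moving $c_j$ to $a_j$ would then multiply the cost by at most $(1-\varepsilon')^{-2}<1+\varepsilon/k$, contradicting minimality.

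So Step 1 tries these points $a_j$ with radii satisfying $\delta_j\le r_j\le2\delta_j$. Fix this choice. Centers that are not free are recovered exactly. For $x\in C_j$ we have $\delta_j\le d_x$, and the triangle inequality gives
$$\|x-a_j\|\le2d_x,\qquad d_x\le\tilde d_x\le4d_x,\qquad S\le16Z.\tag{8}$$

**A quadratic bound.** Let $c_j$ be free. For $x\in C_j$ put $\lambda_x=w_xd_x^{z-2}$, and let $\Lambda_j=\sum_{C_j}\lambda_x$. Optimality of $c_j$ gives $\sum_{C_j}\lambda_x(x-c_j)=0$. Hence, for every $c$,
$$\sum_{C_j}w_x\|x-c\|^z\le\sum_{C_j}w_xd_x^z+\Lambda_j\|c-c_j\|^2.\tag{9}$$
For $z=2$ this is an identity. For $z=1$ it follows by summing
$$\|x-c\|\le d_x+\frac{\|x-c\|^2-d_x^2}{2d_x}$$
with weights $w_x$.

**A good labeling.** For the analysis, label a sample $x\in C_j$, where $c_j$ is free, by $j$ with probability $\frac14(\tilde d_x/d_x)^{2-z}$. This is at most 1 by (8). In all other cases use label 0. The contribution $Y_j$ of one sample to $v_j$ satisfies
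$$\mathbb EY_j=\frac1{4S}\sum_{C_j}\lambda_x(x-a_j)=\frac{\Lambda_j}{4S}(c_j-a_j),$$
$$\mathbb E\|Y_j\|^2=\frac1{4S}\sum_{C_j}\lambda_x\frac{\|x-a_j\|^2}{\tilde d_x^{\,2}}\le\frac{\Lambda_j}S.$$
So $\hat c_j=a_j+\frac{4S}{M\Lambda_j}v_j$ is an unbiased estimate of $c_j$. Summing over free centers,
$$\mathbb E\sum_j\Lambda_j\|\hat c_j-c_j\|^2\le\frac{16kS}M\le\frac{\varepsilon Z}{10}.$$
With probability at least $0.9$ over the samples, some labeling therefore makes this sum at most $\varepsilon Z$.

**Rounding.** The point $\hat c_j$ lies on $a_j+\mathbb Rv_j$. The projection of $c_j$ onto this set is within $\delta_j\le r_j$ of $a_j$. So Step 4 tries a point $c'_j$ of this set within $\varepsilon r_j/2\le\varepsilon\delta_j$ of the projection. By Pythagoras,
$$\|c'_j-c_j\|^2\le\|\hat c_j-c_j\|^2+\varepsilon^2\delta_j^2.$$
Finally, $\Lambda_j\delta_j^2\le\sum_{C_j}w_xd_x^z$. By (9), the solution found costs at most $(1+\varepsilon+\varepsilon^2)Z=(1+O(\varepsilon))\mathrm{OPT}$. The overall success probability is at least $0.8$. ∎
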